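\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{mainconj}[mainthm]{Main Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\Cl}{\operatorname{Cl}}

\title{Algebraic zeros of newforms of level dividing four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebraic zeros in the upper half-plane of all newforms of levels $2$ and $4$, in every weight. In level one we show that a non-elliptic algebraic zero can only have discriminant $-4n$, where $n\equiv1,2\pmod4$ is an idoneal number, and that its $j$-invariant must lie in the Hecke field. We deduce that for every level one eigenform of weight $k$ and every imaginary quadratic field admitting unramified Hecke characters of infinity type $k$, one of these characters gives a nonzero central Rankin--Selberg value. The proofs use the $2$-adic structure of the Hecke operator $T_3$.
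\end{abstract}

\maketitle

\section{Introduction}

This paper asks which zeros of a cuspidal Hecke eigenform are algebraic numbers. We answer the question for all newforms of levels $2$ and $4$, reduce it in level one to a short list of discriminants, and apply the result to central $L$-values.

For $\tau$ in the upper half-plane $\HH$ put $q=e^{2\pi i\tau}$, and let $\rho=e^{2\pi i/3}$. A \emph{newform} of level $N$ is a normalized new eigenform $f=\sum_{n\geq1}a_nq^n$ in $S_k(\Gamma_0(N))$. Its Hecke field $\Q_f$ is totally real. If $f(\tau)=0$, then $j(\tau)$ is algebraic, and by Schneider's theorem \cite{Sc} the number $\tau$ is either transcendental or imaginary quadratic. The problem is therefore to find the CM points at which $f$ vanishes.

For the Eisenstein series of level one it was solved by Kohnen \cite{Ko}: all zeros outside the orbits of $i$ and $\rho$ are transcendental. His proof rests on the theorem of Rankin and Swinnerton-Dyer \cite{RS} that the zeros lie on the unit arc, and it extends to other forms with this property, see for instance Gun--Saha \cite{GuS}. Other natural families do have further algebraic zeros, as Chiriac and Jorza \cite{CJ} showed for the Miller basis.

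For cuspidal eigenforms there is no such restriction on the position of the zeros. They become equidistributed as $k$ grows, by work of Rudnick \cite{Ru} and Holowinsky--Soundararajan \cite{HS}. Moreover, Ghosh and Sarnak \cite{GS} found an unbounded number of them on the lines $\operatorname{Re}\tau=0$ and $\operatorname{Re}\tau=\frac12$, which together carry CM points of every discriminant. We locate the zeros $2$-adically instead. Our first main result is a complete list in levels $2$ and $4$.

\begin{mainthm}\label{main:24}
\begin{enumerate}[(i)]
\item Let $f$ be a newform of level $2$ and weight $k$ with Fricke eigenvalue $w_f$. Up to $\Gamma_0(2)$, the algebraic zeros of $f$ in $\HH$ are exactly the following:
\[
\begin{array}{c|l}
\tau&\text{condition for }f(\tau)=0\\ \hline
i/\sqrt2& w_f=-(-1)^{k/2}\\
(1+i)/2& k\equiv2\ (\mathrm{mod}\ 4),\ \text{ or }\ 4\mid k\text{ and }w_f=-(-1)^{k/4}\\
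i,\ \ i/2& 4\mid k\text{ and }w_f=-(-1)^{k/4}\\
\rho,\ \ (1+\rho)/2& 3\mid k.
\end{array}
\]
\item Let $f$ be a newform of level $4$ and weight $k$. An algebraic $\tau\in\HH$ is a zero of $f$ if and only if either $j(2\tau)=1728$ and $4\mid k$, or $j(2\tau)=0$ and $3\nmid k$.
\end{enumerate}
\end{mainthm}

For example, the newform of level $2$ and weight $20$ with $w_f=1$ is
\[
\eta(\tau)^8\eta(2\tau)^8E_6(\tau)E_6(2\tau)=q-512q^2+\cdots,
\]
and its zeros are the orbits of $(1+i)/2$, $i$ and $i/2$.

The second main result concerns level one. The \emph{discriminant} of a CM point $\tau$ is the discriminant $D$ of the multiplier ring of $\Z\tau+\Z$, and $\Cl(D)$ denotes the class group of this ring.

\begin{mainthm}\label{main:1}
Let $f$ be a newform of level one and weight $k$.
\begin{enumerate}[(i)]
\item The orders of $f$ at $i$ and at $\rho$ are the least nonnegative residues of $k/2$ modulo $2$ and of $k$ modulo $3$, respectively.
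\item Suppose that $f$ vanishes at a CM point $\tau$ of discriminant $D<-4$. Then $D=-4n$ with $n\equiv1,2\pmod4$, the group $\Cl(D)$ is nontrivial of exponent $2$, and $j(\tau)\in\Q_f$. Moreover, $f$ vanishes on no other class of discriminant $D$.
\end{enumerate}
\end{mainthm}

The numbers $n$ allowed in (ii) are idoneal in the sense of Euler. They are
\begin{gather*}
5,\ 6,\ 9,\ 10,\ 13,\ 18,\ 21,\ 22,\ 25,\ 30,\ 33,\ 37,\ 42,\ 45,\ 57,\ 58,\ 70,\ 78,\ 85,\ 93,\\
102,\ 105,\ 130,\ 133,\ 165,\ 177,\ 190,\ 210,\ 253,\ 273,\ 330,\ 345,\ 357,\ 385,\ 462,\ 1365,
\end{gather*}
and at most one more, which does not exist under the generalized Riemann hypothesis \cite{We,Ka}. For these $n$ the field $\Q(j(\tau))$ contains a quadratic field. Hence all non-elliptic zeros of $f$ are transcendental as soon as $\Q_f$ has no quadratic subfield, as Maeda's conjecture predicts for $\dim S_k(\SL)\geq3$. We have not been able to exclude these discriminants unconditionally, so the following remains open.

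\begin{mainconj}
The situation of Main Theorem~\ref{main:1}\,(ii) never occurs.
\end{mainconj}

The application to $L$-values is not affected by these possible exceptions. Let $K$ be an imaginary quadratic field whose number of units divides $k$. Let $X_k(K)$ be the set of characters $\chi$ of the group of fractional ideals of $K$ with $\chi((\alpha))=(\alpha/|\alpha|)^k$ for all $\alpha\in K^\times$. Its cardinality is the class number of $K$. We write $L(s,f\times\chi)$ for the Rankin--Selberg $L$-function, with center $s=\frac12$.

\begin{mainthm}\label{main:L}
For every newform $f$ of level one and weight $k$, and every $K$ as above, there is a character $\chi\in X_k(K)$ with $L(\frac12,f\times\chi)\neq0$.
\end{mainthm}

For fixed $f$ and large class number this follows from counting zeros, and Michel and Venkatesh \cite{MV} proved quantitative results of this kind for class group characters of large discriminant. The point here is that there is no condition relating the weight to the discriminant. In particular, for the nine fields of class number one the central value is nonzero for every eigenform of every admissible weight. The corresponding theorem for the values $L(\frac12,f)$ with $4\mid k$ was recently proved by Jin \cite{Jin}, by reducing forms of half-integral weight modulo $2$.

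The proofs go as follows. The CM points occupy only a small part of the $2$-adic modular curve: a disc around the cusp and a few small discs near points with extra symmetries (Lemma~\ref{lem:cm}). On each of these discs, the equation $T_3f=a_3f$ gives a linear system which is triangular modulo $2$ after rescaling. This leaves room for at most one zero, whatever the weight, and Galois conjugation does the rest. Explicit matrices in powers of a Hauptmodul, together with triangularity modulo $2$, were used by Buzzard--Calegari \cite{BC} to compute slopes of $U_2$. Triangularity modulo $2$ also underlies the bases of quasimodular forms of Bachmann--Yu \cite{BY}. In level one, CM points at which $2$ splits are already excluded by the classical congruence $f\equiv\Delta$ modulo primes above $2$, see \cite{Se,Ha}. The work lies in the supersingular case.

Section~\ref{sec:matrix} computes the matrix of $T_3$ and estimates its entries. Section~\ref{sec:zerofree} bounds the number of zeros in the relevant discs. Section~\ref{sec:cm} locates the CM points and proves the three main theorems.

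\section{Theta constants and the Hecke matrix}\label{sec:matrix}

We fix an embedding $\overline\Q\subset\overline\Q_2$ and normalize the valuation by $v(2)=1$. All modular forms have algebraic Fourier coefficients. For a polynomial or power series, $v$ denotes the least valuation of a coefficient. A congruence modulo $2^r$ means that the difference has valuation at least $r$. Recall that $r-v(r!)$ is the binary digit sum of $r$, which is at least $1$ for $r\geq1$.

\subsection{Theta constants}
We collect some classical facts. Put
\[
\theta_2=\sum_{n\in\Z}q^{(n+1/2)^2/2},\qquad\theta_3=\sum_{n\in\Z}q^{n^2/2},\qquad\theta_4=\sum_{n\in\Z}(-1)^nq^{n^2/2},
\]
so that $\theta_3^4=\theta_2^4+\theta_4^4$, and set
\[
A=\tfrac12\theta_2^4=8q^{1/2}+\cdots,\qquad B=\theta_3^2\theta_4^2,\qquad C=\tfrac12(\theta_3^4+\theta_4^4),\qquad h=\frac{A^2}{B^2}=64\frac{\Delta(2\tau)}{\Delta(\tau)}.
\]
Then $C^2=A^2+B^2$, the forms $A$ and $C$ generate the ring of modular forms for $\Gamma(2)$, and $h$ identifies $\Gamma_0(2)\backslash\HH$ with $\mathbb C^\times$. The forms $A,B$ have no zeros in $\HH$, and $C$ has simple zeros at the points with $h=-1$. We have
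\begin{equation}\label{eq:levelone}
E_4=B^2(1+4h),\qquad E_6=B^2C(1-8h),\qquad64\Delta=B^6h,
\end{equation}
and therefore
\[
j(\tau)=J(h),\qquad j(2\tau)=J(1/h),\qquad\text{where }\ J(h):=64\,\frac{(1+4h)^3}{h}.
\]

Write $k=4m+2\epsilon$ with $\epsilon\in\{0,1\}$, and put $m'=m+\epsilon-1$. We call $G\in M_k(\Gamma(2))$ \emph{even} or \emph{odd} according as $G(\tau+1)=G(\tau)$ or $G(\tau+1)=-G(\tau)$. Then
\begin{equation}\label{eq:psi}
G=B^{2m}C^{\epsilon}\,\psi_G(h)\quad(G\text{ even}),\qquad G=AB^{2m'}C^{1-\epsilon}\,\psi_G(h)\quad(G\text{ odd}),
\end{equation}
with a polynomial $\psi_G$ of degree at most $m$, respectively $m'$. The even forms are the forms for $\Gamma_0(2)$. On them the Fricke involution $W$ interchanges $A^2$ and $B^2$ and negates $C$, so
\begin{equation}\label{eq:W}
\psi_{WG}(h)=(-1)^\epsilon h^m\psi_G(1/h).
\end{equation}

Let $T$ be the Hecke operator $T_3$ on $M_k(\Gamma(2))$. Thus $TG$ is $3^{k-1}$ times the trace of $G(3\tau)$ from $\Gamma(2)\cap\Gamma_0(3)$ to $\Gamma(2)$. It preserves parity, and on even forms it commutes with $W$. An \emph{eigenvector} will always mean a nonzero eigenvector of $T$.

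If $f$ is a newform of level $N\mid4$, then $f(\tau/2)$ is an eigenvector with eigenvalue $a_3$. We split it into its odd and even parts,
\begin{equation}\label{eq:gu}
f(\tau)=g(2\tau)+u(2\tau),\qquad g=\sum_{n\text{ odd}}a_nq^{n/2},\qquad u=\sum_{n\geq1}a_{2n}q^n.
\end{equation}
Then $g$ is an odd eigenvector, and
\begin{equation}\label{eq:u}
u=a_2f-2^{k/2-1}Wf\quad(N=1),\qquad u=\pm2^{k/2-1}f\quad(N=2),\qquad u=0\quad(N=4).
\end{equation}

We compute $T$ from the modular equation of degree three \cite[Ch.~19, Entry~5]{Be}. With $\nu=\theta_3(\tau)^2/\theta_3(3\tau)^2$ and $p=(\nu+3)/(\nu-1)$, it states that for a function $\Omega$,
\begin{equation}\label{eq:cubic}
\begin{aligned}
(\theta_2^4,\theta_3^4,\theta_4^4)(\tau)&=\Omega\cdot\bigl(16p^3,\ (p-1)(p+3)^3,\ (p+1)(p-3)^3\bigr),\\
(\theta_2^4,\theta_3^4,\theta_4^4)(3\tau)&=\Omega\cdot\bigl(16p,\ (p-1)^3(p+3),\ (p+1)^3(p-3)\bigr).
\end{aligned}
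\end{equation}
Here $p$ is a Hauptmodul for $\Gamma(2)\cap\Gamma_0(3)$, and the trace is the sum over the four values of $p$ above a point of $X(2)$.

\subsection{The matrix of $T$}
For integers $d,\alpha,\beta$ define the $2$-adically convergent sums
\[
R_d(\alpha,\beta)=\sum_{\substack{i,j\geq0\\ j-i=4d}}\binom\alpha i\binom\beta j9^{\alpha-i}\,2^{3(i+j)/2},\qquad
\Phi(\alpha,\beta)=\sum_{j\geq0}\binom\alpha j\binom\beta j(-8)^j.
\]

\begin{prop}\label{prop:matrix}
Let $a,b\geq0$ with $b$ even, let $c\in\{0,1\}$, and put $k=2(a+b+c)$. Then $T(A^aB^bC^c)=A^aB^bC^c\sum_{d\in\Z}t_dh^d$, where
\begin{equation}\label{eq:td}
t_d=3^{k-1}\bigl(R_d(-a-3d,\,b+d-1)+3^{3-2c}R_d(-a-3d-1,\,b+d)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:t0}
t_0=\Phi(a,b)+3^{k-1}\Phi(-a,-b).
\end{equation}
\end{prop}

\begin{proof}
Put $s=p^2-9$, $N_0=s^2+36s+216$ and $N_1=s^2+12s+24$. By \eqref{eq:cubic},
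\[
h=\frac{64(s+9)^3}{s^3(s+8)},\qquad\frac{dh}h=-\frac{N_0\,ds}{s(s+8)(s+9)},
\]
and the value of $A^aB^bC^c$ at $3\tau$, divided by its value at $\tau$, is
\[
\phi(s)=(s+9)^{-a}(1+8/s)^b(N_1/N_0)^c.
\]
So the Laurent polynomial $3^{1-k}\sum_dt_dh^d$ is the sum of $\phi(s)$ over the four values of $s$ above $h$. Its $d$th coefficient is the sum of the residues of $-\phi h^{-d}\,dh/h$ at the points $s=0,-8$ above $h=\infty$. The only other possible finite pole of this differential is $s=-9$. The sum of the two residues is therefore the coefficient of $ds/s$ in the expansion on the annulus $0<v(s)<3$, that is, the constant term of
\[
2^{-6d}s^{4d}(s+9)^{-a-3d-1}(1+8/s)^{b+d-1}\cdot N_c/s.
\]
Since $N_c/s=(s+9)+3^{3-2c}(1+8/s)$, the binomial theorem gives \eqref{eq:td}.

We have $R_0(\alpha,\beta)=9^\alpha\,{}_2F_1(-\alpha,-\beta;1;8/9)$. The two Pfaff transformations of ${}_2F_1(-\alpha,-\beta;1;z)$ are identities in $\Z[[z]]$. At $z=8/9$ they give
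\[
R_0(\alpha,\beta)=\Phi(\alpha,-1-\beta)=9^{\alpha-\beta}\Phi(-1-\alpha,\beta).
\]
Applying the first equality to the first term of \eqref{eq:td} and the second equality to the second term proves \eqref{eq:t0}.
\end{proof}

\begin{ex}
For $64\Delta=A^2B^4$ we have $\Phi(2,4)=321$ and $\Phi(-2,-4)=-23/3^{10}$. Hence $t_0=321-69=252$, the third Fourier coefficient of $\Delta$.
\end{ex}

\subsection{Estimates for the entries}
Fix $k$ and a parity. In the coordinates \eqref{eq:psi} the operator $T$ sends $h^n$ to $\sum_dt_d(n)h^{n+d}$. Here $t_d(x)$ is given by \eqref{eq:td} with
\[
(a,b,c)=(2x,\,2m-2x,\,\epsilon)\qquad\text{or}\qquad(a,b,c)=(2x+1,\,2m'-2x,\,1-\epsilon)
\]
in the even and the odd case, respectively. Let $\mathcal A$ be the ring of power series in $x$ over $\Z_2$ whose coefficients tend to zero, and put $\lambda_0=1+3^{k-1}$.

\begin{lem}\label{lem:est}
The functions $t_d(x)$ lie in $\mathcal A$ and tend to zero as $|d|\to\infty$.
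\begin{enumerate}[(i)]
\item In the even case, modulo $2^8\mathcal A$ we have $t_0(x)\equiv\lambda_0+2^7x(m-x)$ and $t_d(x)\equiv0$ for $d\neq0$.
\item In the odd case, for integers $n\geq0$ we have
\begin{align*}
v(t_0(n)-\lambda_0)&\geq7,& v(t_d(n))&\geq7+d&&(d\geq1),\\
v(t_{-1}(n+1))&=6+v(n+1),& v(t_{-d}(n+d))&\geq9+v\bigl((n+d)!/n!\bigr)&&(d\geq2).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The function $81^x$ is a unit of $\mathcal A$. For $l\in\Z$, at least $\lfloor j/2\rfloor$ of the linear factors in the numerator of $\binom{l\pm2x}j$ are divisible by $2$. Hence
\begin{equation}\label{eq:binom}
v\binom{l\pm2x}{j}\geq\lfloor j/2\rfloor-v(j!)=-v(\lfloor j/2\rfloor!).
\end{equation}

Let $d\neq0$. By \eqref{eq:binom}, the terms of index $(i,j)$ in \eqref{eq:td} have valuation at least $i+j+1\geq4|d|+1$, and those with $\{i,j\}=\{1,5\}$ have valuation at least $8$. So all terms are divisible by $2^8$, except possibly those with $\{i,j\}=\{0,4\}$. Up to units of $\mathcal A$, these contribute
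\begin{equation}\label{eq:lead}
2^6\binom b3(b-2c)\ \text{ to }t_1,\qquad2^6\binom a3(a-2c)\ \text{ to }t_{-1}.
\end{equation}
Indeed, the two contributions are unit multiples of $2^6$ times $\binom b4+3^{1-2c}\binom{b+1}4$ and $\binom{3-a}4+3^{1-2c}\binom{2-a}4$. The first expression in \eqref{eq:lead} lies in $2^8\mathcal A$, and so does the second in the even case. This proves the assertions for $d\neq0$ in (i) and for $t_d$ with $d\geq1$ in (ii).

Now take $a=2x+1$ and $d\geq1$. Each term of $t_{-d}$ contains $\binom{3d-1-2x}i$ or $\binom{3d-2-2x}i$ with $i\geq4d$. It is therefore divisible by $x(x-1)\cdots(x-d+1)$, and the quotient has the same valuation as the term. For $d\geq2$ this gives the stated bound. For $d=1$ the second expression in \eqref{eq:lead} is $2^6x$ times a unit, and all other terms lie in $2^8x\mathcal A$.

Finally, by \eqref{eq:binom} the terms with $j\geq3$ in \eqref{eq:t0} lie in $2^9\mathcal A$ and tend to zero. Those with $j=0$ add up to $\lambda_0$. Since $3^{k-1}\equiv3\pmod8$, those with $j=1,2$ add up to
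\[
8ab\bigl((3^{k-1}+1)(2ab+1)+2(3^{k-1}-1)(a+b)\bigr)\equiv32ab(1+a+b)\pmod{64ab\,\mathcal A}.
\]
This is $2^7x(m-x)$ modulo $2^8$ in the even case, and $0$ modulo $2^7$ in the odd case.
\end{proof}

\begin{cor}\label{cor:eigenvalue}
Every eigenvalue $\lambda$ of $T$ on $M_k(\Gamma(2))$ satisfies $\lambda\equiv\lambda_0\pmod{2^7}$.
\end{cor}

\begin{proof}
The matrix of $T-\lambda_0$ is divisible by $2^7$ in the basis $h^n$ of the even forms and in the basis $(2h)^n$ of the odd forms.
\end{proof}

\section{Zeros of eigenvectors in $2$-adic discs}\label{sec:zerofree}

We use triangularity in the following form.

\begin{lem}\label{lem:tri}
Let $\xi_0,\xi_1,\dots\in\overline\Q_2$ be almost all zero. Suppose that for every $n\geq0$ there is a relation $\sum_i\alpha_i\xi_i=0$ with $v(\alpha_i)\geq0$ for $i\leq n$, $v(\alpha_{n+1})=0$, and $v(\alpha_i)>0$ for $i>n+1$. Then $v(\xi_i)\geq v(\xi_0)$ for all $i$.
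\end{lem}

\begin{proof}
Otherwise the first index at which $v(\xi_i)$ is minimal has the form $n+1$. In the relation for this $n$, the term $\alpha_{n+1}\xi_{n+1}$ has smaller valuation than every other term, which is impossible.
\end{proof}

\subsection{Odd eigenvectors}

\begin{prop}\label{prop:odd}
If $G$ is an odd eigenvector, then $\psi_G(0)\neq0$ and $\psi_G/\psi_G(0)\equiv1\pmod2$. In particular, $\psi_G$ has no root with $v(h)\geq0$.
\end{prop}

\begin{proof}
Write $\psi_G=\sum c_nh^n$ and $\xi_n=n!\,c_n/2^n$. For $n\geq0$, multiply the equation
\[
\sum_dt_{-d}(n+d)\,c_{n+d}-\lambda c_n=0
\]
by $n!/2^{n+7}$. For $d\neq0$ the coefficient of $\xi_{n+d}$ becomes $2^{d-7}t_{-d}(n+d)\,n!/(n+d)!$, and that of $\xi_n$ becomes $2^{-7}(t_0(n)-\lambda)$. By Lemma~\ref{lem:est}\,(ii) and Corollary~\ref{cor:eigenvalue}, the hypothesis of Lemma~\ref{lem:tri} holds. Hence $v(c_n)\geq v(c_0)+n-v(n!)\geq v(c_0)+1$ for $n\geq1$.
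\end{proof}

\subsection{The fixed points of the Fricke involution}

\begin{prop}\label{prop:fricke}
Let $G$ be an even eigenvector and let $\sigma\in\{1,-1\}$.
\begin{enumerate}[(i)]
\item The polynomial $\psi_G$ has at most one root, counted with multiplicity, in the disc $v(h-\sigma)>1$.
\item If $h_0$ lies in this disc and $\psi_G(h_0)=\psi_G(1/h_0)=0$, then $h_0=\sigma$ and $WG=\pm G$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\psi_G=\sum c_nh^n$, and for $\varphi\in\mathcal A$ put $\mu(\varphi)=\sum_nc_n\sigma^n\varphi(n)$. The moments $\mu(x^r)$ are not all zero, so we may scale $G$ so that their least valuation is $0$. Then $\mu$ takes integral values on $\mathcal A$. The equation $TG=\lambda G$ gives
\[
\mu\Bigl(\sum_d\sigma^dt_d(x)\varphi(x+d)\Bigr)=\lambda\mu(\varphi).
\]
Take $\varphi=x^r$ and use Lemma~\ref{lem:est}\,(i). With $\lambda_1=(\lambda-\lambda_0)/2^7$, which is integral, we obtain
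\[
\mu(x^{r+2})\equiv m\,\mu(x^{r+1})-\lambda_1\mu(x^r)\pmod2\qquad(r\geq0).
\]
Consequently $\mu(1)$ or $\mu(x)$ is a unit. Now
\[
\psi_G\bigl(\sigma(1+2Z)\bigr)=\sum_{r\geq0}\frac{2^r}{r!}\,\mu\bigl(x(x-1)\cdots(x-r+1)\bigr)Z^r.
\]
All coefficients with $r\geq1$ have valuation at least $1$, and one of the first two coefficients has valuation at most $1$. By the Newton polygon there is at most one root with $v(Z)>0$. This proves (i).

The disc is stable under $h\mapsto1/h$ and does not contain $-\sigma$. In (ii) we therefore get $h_0=1/h_0=\sigma$. By \eqref{eq:W}, both $\psi_G$ and $\psi_{WG}$ vanish at $\sigma$, so a nontrivial linear combination of them has a double root there. Since $G$ and $WG$ have the same eigenvalue, this combination is zero by (i).
\end{proof}

\subsection{The elliptic point of order three}
Write $\omega=e^{2\pi i/3}$ and $\kappa=k/2$. The forms $(\ell_0,\ell_1,\ell_2)=(\theta_2^4,-\theta_3^4,\theta_4^4)$ have sum zero, so there are unique forms $P,Q$ with $\ell_i=\omega^iP-\omega^{2i}Q$. Then $\zeta=P/Q$ is a Hauptmodul for $\Gamma(2)$. From $E_4=\frac12\sum\ell_i^2=-3PQ$ and $2^8\Delta=(\ell_0\ell_1\ell_2)^2=(P^3-Q^3)^2$ we get
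\begin{equation}\label{eq:jzeta}
j=-2^83^3\,\frac{\zeta^3}{(1-\zeta^3)^2}.
\end{equation}
In particular, above every $j$ with $v(j)>14$ there is a $\zeta$ with $v(\zeta)>2$.

Choose $\gamma\in\SL$ with $\ell_i|\gamma=\ell_{i+1}$, indices being read modulo $3$. It has order $3$ modulo $2$, and $P|\gamma=\omega P$, $Q|\gamma=\omega^2Q$. Every $G\in M_k(\Gamma(2))$ has the form $Q^\kappa F(\zeta)$ with a polynomial $F=\sum F_n\zeta^n$. We put
\[
G_i=Q^\kappa\sum_{n\equiv i\ (3)}F_n\zeta^n\qquad(i=0,1,2).
\]
This is the component of $G$ on which $\gamma$ acts by $\omega^{k-i}$.

\begin{prop}\label{prop:rho}
Let $G$ be an eigenvector and suppose that $G_i\neq0$. Then $G_i/Q^\kappa$ vanishes to order exactly $i$ at $\zeta=0$ and has no other root with $v(\zeta)>2$.
\end{prop}

\begin{proof}
We first write $T$ in the coordinate $\zeta$. Put $p=(\omega-\omega^2)(z-1)/(z+1)$. The values $z=1,\omega,\omega^2,-1,-\omega,-\omega^2$ correspond to $p=0,-3,3,\infty,1,-1$. Comparing zeros in \eqref{eq:cubic} and using $\sum\ell_i=0$, we see that the $\ell_i(\tau)$ are a common multiple of the quartics
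\[
\omega^i(z-\omega^i)^3(z+\omega^i)=\omega^i(z^4+2z)-\omega^{2i}(1+2z^3).
\]
The same holds for the $\ell_i(3\tau)$ with $-z$ in place of $z$. Since $\ell_0(\tau)/\ell_0(3\tau)=p^2$, there is a function $\Omega'$ with
\[
(P,Q)(\tau)=\Omega'\cdot(z^4+2z,\,1+2z^3),\qquad(P,Q)(3\tau)=-\tfrac13\Omega'\cdot(z^4-2z,\,1-2z^3).
\]
Thus $TG=\lambda G$ becomes
\begin{equation}\label{eq:Tzeta}
\lambda'F(\zeta)=\sum_zM^\kappa F(-\zeta-\delta),\qquad M=\frac{1-2z^3}{1+2z^3},\qquad\delta=\frac{6z^4}{1-4z^6},
\end{equation}
where $z$ runs over the roots of $z^4-2\zeta z^3+2z-\zeta$ and $\lambda'=(-1)^\kappa3^{1-\kappa}\lambda$. Corollary~\ref{cor:eigenvalue} gives $\lambda'\equiv4\pmod8$.

Let $S_r=\sum_lS_{r,l}\zeta^l\in\Z[\zeta]$ be the $r$th power sum of these four roots. The symmetry $(z,\zeta)\mapsto(\omega z,\omega\zeta)$ shows that $S_{r,l}=0$ unless $l\equiv r\pmod3$. Modulo $2$ the four roots coincide, and for $v(\zeta)=4/3$ they all satisfy $v(z)\geq1/3$. Therefore
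\begin{equation}\label{eq:S}
v(S_{r,l})\geq\max\bigl(1,(r-4l)/3\bigr).
\end{equation}
At $\zeta=0$ the roots are $0$ and the cube roots of $-2$, and each has $dz/d\zeta=\frac12$. This gives
\begin{equation}\label{eq:Svalues}
S_{12,0}=48,\qquad S_{4,1}=-12,\qquad S_{16,1}=-768.
\end{equation}
For $v(\zeta)\geq0$ the roots are integral. Expanding $M^\kappa\delta^r$ in powers of $z$ yields
\begin{equation}\label{eq:moments}
\sum_zM^\kappa\delta^r=6^r\Bigl(S_{4r}+4\sum_{t\geq1}c_{r,t}S_{4r+3t}\Bigr),
\end{equation}
with $c_{r,t}\in\Z_2$ tending to zero as $t\to\infty$. Let $\beta_{r,l}$ be $l!/r!$ times the coefficient of $\zeta^l$ in \eqref{eq:moments}. It vanishes unless $r-l=3d$ with $d\in\Z$, and then \eqref{eq:S} gives
\begin{equation}\label{eq:beta}
v(\beta_{r,l})\geq\bigl(r-v(r!)\bigr)+v(l!)+\max(1,4d).
\end{equation}

Now expand $F(-\zeta-\delta)$ by Taylor's formula at $-\zeta$, and differentiate \eqref{eq:Tzeta} $n$ times at $\zeta=0$. With $b_n=n!\,F_n$ we find
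\[
\sum_{r,l}(-1)^{n+r-l}\binom nl\beta_{r,l}\,b_{n+r-l}-\lambda'b_n=0.
\]
Let $C_d$ be the total coefficient of $b_{n+3d}$ in this relation. We claim that
\begin{equation}\label{eq:Cd}
v(C_d)\geq3d+3\quad(d\leq0),\qquad v(C_1)=6,\qquad v(C_d)>3d+3\quad(d\geq2).
\end{equation}
For $d<0$ and $d\geq3$ this is immediate from \eqref{eq:beta}. For $d=2$ it also follows from \eqref{eq:beta}, because $r-v(r!)\geq2$ for $r=6,7$ and $v(l!)\geq1$ for $l\geq2$. For $d=1$, \eqref{eq:S}--\eqref{eq:moments} give $v(\beta_{3,0})=6$ and $v(\beta_{4,1})\geq8$, while \eqref{eq:beta} gives $v(\beta_{l+3,l})\geq7$ for $l\geq2$. For $d=0$, the same formulas give $\beta_{0,0}\equiv4\equiv\pm\lambda'\pmod8$ and $v(\beta_{1,1})\geq3$, while \eqref{eq:beta} gives $v(\beta_{l,l})\geq l+1\geq3$ for $l\geq2$. This proves \eqref{eq:Cd}.

By \eqref{eq:Cd}, Lemma~\ref{lem:tri} applies to $\xi_t=8^tb_{i+3t}$. Since $v((i+3t)!/i!)\leq3t$ for $i\leq2$, we conclude that $v(F_{i+3t})\geq v(F_i)-6t$ for all $t$. Hence $F_i\neq0$, and for $\zeta\neq0$ with $v(\zeta)>2$ the term $F_i\zeta^i$ has smaller valuation than every other term of $G_i/Q^\kappa$.
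\end{proof}

\subsection{The cusp}
Near the cusp we also use the Hecke operator at $2$, through \eqref{eq:u}.

\begin{prop}\label{prop:cusp}
Let $f$ be a newform of level $1$ or $2$, and let $u$ be as in \eqref{eq:gu}.
\begin{enumerate}[(i)]
\item The polynomial $\psi_f$ has at most one root $h_0\neq0$ with $v(h_0)\geq3$. If there is one, then $4\mid k$, $v(h_0)=3$, and $J(1/h_0)=J(h^*)$ for some $h^*\equiv-1\pmod4$.
\item If $4\mid k$, then $\psi_f(8)=0$ if and only if $\psi_u(-1)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y=A(2\tau)/B(\tau)$. The duplication formulas for the theta constants give
\[
h=8y(1+2y),\qquad C=(1+4y)B,\qquad B(2\tau)^2=(1+2y)B^2,\qquad C(2\tau)=(1+y)B.
\]
Write $\psi_f=\sum c_nh^n$, $8\psi_g=\sum g_nh^n$ and $\psi_u=\sum u_nh^n$, so that $c_0=0$, $c_1=1/64$ and $g_0=1$. Multiplying \eqref{eq:gu} by $8B^{-k/2}$ gives $\Psi=\Psi_g+\Psi_u$, where
\begin{align*}
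\Psi&=(1+4y)^\epsilon\sum_n8^{n+1}c_n\,y^n(1+2y)^n,\\
\Psi_g&=(1+y)^{1-\epsilon}\sum_ng_n\,y^{2n+1}(1+2y)^{m'-n},\\
\Psi_u&=8(1+y)^\epsilon\sum_nu_n\,y^{2n}(1+2y)^{m-n}.
\end{align*}
Setting $y=-1$ proves (ii). By Proposition~\ref{prop:odd} we have $\Psi_g\equiv y(1+y)^{1-\epsilon}\pmod2$. We claim that
\begin{equation}\label{eq:Psi}
\Psi\equiv y(1+y)^{1-\epsilon}\qquad\text{or}\qquad\Psi\equiv y\pmod2.
\end{equation}

Call an exponent of a nonzero polynomial \emph{dominant} if its coefficient has the least valuation, and let $n_0\geq1$ be the smallest dominant exponent of $\psi_f$. Then all dominant exponents of $\psi_u$ are at least $n_0$. In level $2$ this is clear from \eqref{eq:u}. In level one, \eqref{eq:levelone} shows that $\psi_f$ is a linear combination of the polynomials $h^n(1+4h)^{m-\epsilon-3n}(1-8h)^\epsilon$ with $3n\leq m-\epsilon$. So its dominant exponents are at most $m/3$, and by \eqref{eq:W} those of $\psi_{Wf}$ are at least $2m/3$. The dominant terms of the two summands in \eqref{eq:u} therefore cannot cancel, which proves the assertion. It follows that $\Psi_u$ has a dominant exponent which is at least $2n_0+\epsilon$.

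If $v(\Psi_u)\geq1$, the first alternative in \eqref{eq:Psi} holds. Suppose that $v(\Psi_u)<1$. By the formula for $\Psi$, its coefficients in degrees above $n_0$ have valuation at least $v(\Psi)+1$, and
\[
v(\Psi)+1\geq\min\bigl(0,v(\Psi_u)\bigr)+1>v(\Psi_u).
\]
Hence $\Psi_u=\Psi-\Psi_g$ has no dominant exponent above $\max(n_0,2-\epsilon)$. So $2n_0+\epsilon\leq\max(n_0,2-\epsilon)$, which forces $n_0=1$. Then $\Psi\equiv y\pmod2$, and \eqref{eq:Psi} is proved.

The map $y\mapsto8y(1+2y)$ is a bijection from the disc $v(y)\geq0$ to the disc $v(h)\geq3$. By \eqref{eq:Psi}, $\Psi/y$ has at most one integral root $y_0$. If it exists, then $\epsilon=0$ and $y_0\equiv1\pmod2$, so $v(h_0)=3$. Since $h(2\tau)=y^2/(1+2y)$, the number $h^*=y_0^2/(1+2y_0)$ satisfies $J(h^*)=J(1/h_0)$. Finally, $1+h^*=(1+y_0)^2/(1+2y_0)\equiv0\pmod4$.
\end{proof}

\begin{ex}
The two newforms of level one and weight $24$ vanish at $j=12(13\pm\sqrt{144169})$. These numbers have valuations $3$ and $8$, so the root allowed in Proposition~\ref{prop:cusp}\,(i) does occur.
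\end{ex}

\section{CM points and central values}\label{sec:cm}

\subsection{The position of the CM points}
We use the theory of complex multiplication as in \cite{Cox}, and \cite[\S2]{Su} for isogenies. A value $h\neq0$ corresponds to a $2$-isogeny $E\to E'$ with $j(E)=J(h)$ and $j(E')=J(1/h)$, and $1/h$ corresponds to the dual isogeny.

Let $E$ have CM of discriminant $D=4^eD_0$, where $D_0$ has odd conductor. We call $E$ \emph{split}, \emph{inert} or \emph{ramified} according to the behavior of $2$ in $K=\Q(\sqrt D)$. In the ramified case $D_0=-4n$ with $n\equiv1,2\pmod4$. The isogeny is \emph{ascending}, \emph{horizontal} or \emph{descending} if $E'$ has discriminant $D/4$, $D$ or $4D$. For $e\geq1$, one of the three $2$-isogenies from $E$ is ascending and two are descending. For $e=0$, all three are descending in the inert case, while in the ramified case one is horizontal and two are descending.

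The valuations in the next lemma are known from the theory of quasi-canonical liftings \cite{Gr}. We include a direct proof, which also gives the congruence in (iii).

\begin{lem}\label{lem:cm}
Let $j=j(E)$.
\begin{enumerate}[(i)]
\item If $E$ is split, then $v(j)=0$.
\item If $E$ is inert, then $v(j)\geq15$ for $e=0$, and $v(j)=2^{3-e}$ for $e\geq1$.
\item If $E$ is ramified, then $v(j)=6/2^e$. For $e=0$ the horizontal isogeny satisfies $h\equiv(-1)^n\pmod4$.
\end{enumerate}
In (ii) and (iii) with $e\geq1$, the ascending isogeny satisfies $v(h)=6-v(j)$.
\end{lem}

\begin{proof}
The number $j$ is integral, and $0$ is the only supersingular invariant in characteristic $2$. By Deuring's criterion, $v(j)=0$ if $E$ is split and $v(j)>0$ otherwise.

Let $E$ be nonsplit with $e=0$. The Hauptmodul $x=1+\frac13\eta(\tau/3)^3/\eta(3\tau)^3$ for $\Gamma(3)$ satisfies
\begin{equation}\label{eq:hesse}
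j=\frac{27x^3(x^3+8)^3}{(x^3-1)^3}.
\end{equation}
By Shimura reciprocity \cite[\S15]{Cox}, its value at a CM point lies in the extended ring class field of level $3$. As $(\Z/3)^\times=\{\pm1\}$, this is the ring class field of discriminant $9D_0$. The prime of $K$ above $2$ is unramified in it, and the ideal $(2)$ has trivial Artin symbol. So $x$ lies in an unramified extension $L$ of the completion of $K$, with residue field contained in $\mathbb F_4$. Since $v(j)>0$, equation \eqref{eq:hesse} gives $v(x)>0$.

In the inert case $x=2t$ with $t$ integral. Then $x(x^3+8)=16(t^4+t)\equiv0\pmod{32}$, so $v(j)\geq15$.

In the ramified case let $h$ be the horizontal isogeny. The numbers $J(h)$ and $J(1/h)$ are conjugate under the Frobenius element of the prime above $2$, so they have the same positive valuation. For $v(h)\geq0$, equality of the valuations reads $v(h)=3v(h+4)$, which leaves $v(h)\in\{0,6\}$, and $v(h)=6$ would give $v(j)=0$. By the symmetry $h\mapsto1/h$ we conclude that $v(h)=0$. Thus $v(j)=6$, and $x$ is a uniformizer of $L$. Now \eqref{eq:hesse} gives
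\[
\frac1h\equiv\frac j{64}\equiv\Bigl(\frac{x^2}2\Bigr)^6\Bigl(1+\frac{x^6+8}{x^3(1-x^3)}\Bigr)^3\pmod4.
\]
The cube of a unit of $L$ is $1$ modulo $x$, so its twelfth power is $1$ modulo $4$. The first fact, applied to $x^2/2$, gives $v(x^6+8)\geq7/2$, so the last factor is $1$ modulo $4$. By the second fact we may replace $x$ in the first factor by any other uniformizer. For even $n$ we take $\sqrt{-n}$ and obtain $(n/2)^6\equiv1$. For odd $n$ we take $1+\sqrt{-n}$, half of whose square is $\sqrt{-n}$ modulo $2$, and obtain $(-n)^3\equiv-1\pmod4$.

It remains to treat $e\geq1$. By the Newton polygon, the three roots of $J(h)=j$ have valuations
\begin{equation}\label{eq:newton}
6-v(j),\quad\tfrac12v(j)-6,\quad\tfrac12v(j)-6\qquad\text{if }0\leq v(j)<8,
\end{equation}
and the last two satisfy $v(J(1/h))=\frac12v(j)$. If $v(j)>8$, all three roots have valuation $-2$ and satisfy $v(J(1/h))=4$. The remaining assertions follow by induction on $e$. Indeed, at each step the horizontal or ascending isogeny does not decrease $v(j)$, so it is the first root in \eqref{eq:newton}, and the two descending isogenies halve $v(j)$.
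\end{proof}

\begin{lem}\label{lem:galois}
Let $H$ be the ring class field of discriminant $D$. Every square in $\Cl(D)\cong\operatorname{Gal}(H/K)$ extends to an automorphism of $\overline\Q$ which fixes all totally real numbers.
\end{lem}

\begin{proof}
Let $c$ be complex conjugation, and let $\alpha$ extend an element of $\operatorname{Gal}(H/K)$. Since $c$ acts on this group by inversion, $\alpha^2$ agrees on $H$ with $(\alpha c\alpha^{-1})c$. Both $c$ and $\alpha c\alpha^{-1}$ fix every totally real number.
\end{proof}

\subsection{Level four}

\begin{proof}[Proof of Main Theorem~\ref{main:24}\,(ii)]
Here $f(\tau)=g(2\tau)$. The group $\SL/\Gamma(2)\cong S_3$ acts on $S_k(\Gamma(2))$. The isotypic parts of the trivial and the two-dimensional representation are spanned by forms for $\Gamma_0(2)$ and $\Gamma^0(2)$, and these become oldforms under $\tau\mapsto2\tau$. Hence $g$ transforms by the sign character. In particular, its vanishing at a point depends only on $j$, and $g|\gamma=g$.

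Let $j$ be a CM invariant. If $v(j)\leq6$, then by \eqref{eq:newton} we have $j=J(h)$ with $v(h)\geq0$. By \eqref{eq:psi} and Proposition~\ref{prop:odd}, $g$ vanishes there exactly when $\epsilon=0$ and $h=-1$, that is, when $4\mid k$ and $j=1728$. Otherwise $v(j)\geq15$ by Lemma~\ref{lem:cm}. Since $g$ equals its component of index $i\equiv k\pmod3$, Proposition~\ref{prop:rho} and \eqref{eq:jzeta} show that it vanishes there exactly when $j=0$ and $3\nmid k$.
\end{proof}

\subsection{Levels one and two}
For two individual points we need a theorem of Serre and Tate \cite{Se}. For $\ell\in\{3,7\}$, the eigenvalues of a level one eigenform satisfy $a_p\equiv p^r+p^s$ modulo a prime above $\ell$ for all primes $p\neq\ell$, with fixed integers $r,s$ of opposite parity. For $\ell=3$ this gives $a_2\equiv0$. For $\ell=7$ it gives $a_2\not\equiv0$, because $-1$ is not a power of $2$ modulo $7$. Hence in level one
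\begin{equation}\label{eq:a2}
a_2\neq0\qquad\text{and}\qquad a_2\neq\pm2^{k/2-1}.
\end{equation}

\begin{proof}[Proof of Main Theorems~\ref{main:24}\,(i) and \ref{main:1}]
Let $f$ have level $N\in\{1,2\}$, and put $\psi=\psi_f\in\Q_f[h]$. Let $h_0$ correspond to a $2$-isogeny $E\to E'$ of CM curves. Unless $h_0=-1$ and $\epsilon=1$, the form $f$ vanishes at this point if and only if $\psi(h_0)=0$.

For $N=2$ we may replace $h_0$ by $1/h_0$. For $N=1$ the vanishing depends only on $E$, so we may choose the isogeny. In the split case we can therefore assume $v(h_0)=6$, by \eqref{eq:newton}. In the nonsplit case we can assume that the isogeny is horizontal or ascending, unless $N=1$ and $E$ is inert with $e=0$. This leaves five cases.

\emph{Case 1: $E$ is split, or $e\geq2$.} Then $v(h_0)\geq4$ by Lemma~\ref{lem:cm}, so $\psi(h_0)\neq0$ by Proposition~\ref{prop:cusp}.

\emph{Case 2: $E$ is inert, $e=0$ and $N=1$.} Here $v(j(E))\geq15$, and $f$ equals its component of index $i\equiv k\pmod3$. By Proposition~\ref{prop:rho}, $f$ does not vanish unless $j(E)=0$, and its order at $\rho$ is as stated.

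\emph{Case 3: $E$ is inert and $e=1$.} Put $G=Wf$. Then $f$ vanishes at $h_0$ if and only if $G$ vanishes at the point $1/h_0$, which lies above $j(E')$.

Suppose that $D_0\neq-3$ and $\psi(h_0)=0$. The kernel of $\Cl(4D_0)\to\Cl(D_0)$ has order $3$, so it consists of squares. It fixes $j(E')$ and moves $j(E)$. By Lemma~\ref{lem:galois}, $G$ vanishes at all three roots of $J(h)=j(E')$, and hence at every point of $X(2)$ above $j(E')$. Among these are $\zeta_0,\omega\zeta_0,\omega^2\zeta_0$ for some $\zeta_0\neq0$ with $v(\zeta_0)>2$. So all three components $G_i$ vanish at $\zeta_0$, and Proposition~\ref{prop:rho} gives the contradiction $G=0$.

If $D_0=-3$, then $h_0=-4$, and $1/h_0$ lies below $\zeta=0$. By Proposition~\ref{prop:rho}, $\psi(-4)=0$ if and only if $G_0=0$. The components $G_0,G_1,G_2$ span the same space as the $\SL$-translates of $G$. For $N=1$ this space contains $f(2\tau)$, $f(\tau/2)$ and $f((\tau+1)/2)$, and therefore
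\[
g=q^{1/2}+\cdots,\qquad u=a_2q+\cdots,\qquad f(2\tau)=q^2+\cdots.
\]
By \eqref{eq:a2} it has dimension $3$, so $G_0\neq0$. For $N=2$ the $\gamma$-invariant component vanishes, because a newform has trace zero to level one. The other two components are interchanged by $\tau\mapsto\tau+1$, so both are nonzero. Thus $\psi$ vanishes at $-4$ and $-1/4$ exactly when $3\mid k$.

\emph{Case 4: $E$ is ramified and $e=0$.} By Lemma~\ref{lem:cm}, $h_0$ and all its Galois conjugates lie in the disc $v(h-\sigma)>1$, where $\sigma=(-1)^n$.

Let $N=2$. By \eqref{eq:W} and Proposition~\ref{prop:fricke}, the only possible root in this disc is $\sigma$, and its multiplicity $r$ is $0$ or $1$. Comparing leading terms at $\sigma$ in \eqref{eq:W} gives $(-1)^r=w_f(-1)^\epsilon\sigma^m$. Hence $\psi(1)=0$ if and only if $w_f=-(-1)^{k/2}$. For $4\mid k$, we have $\psi(-1)=0$ if and only if $w_f=-(-1)^{k/4}$. For $\epsilon=1$, the form $f$ vanishes at $h=-1$ because $C$ does.

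Let $N=1$. Then $Wf=2^{k/2}f(2\tau)$ is not proportional to $f$, so by Proposition~\ref{prop:fricke}\,(ii) the values $\psi(h_0)$ and $\psi(1/h_0)$ are not both zero. In particular $\psi(-1)\neq0$, which gives the order of $f$ at $i$. Suppose that $\psi(h_0)=0$. Then $h_0$ is the only root of $\psi$ in the disc. Hence $f$ vanishes on no other class of discriminant $D$, and $h_0$ has no other conjugate over $\Q_f$. So $j(E)\in\Q_f$, and Lemma~\ref{lem:galois} shows that $\Cl(D)^2$ is trivial. Finally, $f$ does not vanish at $E'$, which also has discriminant $D$, so $\Cl(D)$ is nontrivial.

\emph{Case 5: $E$ is ramified and $e=1$.} Here $D=-16n$, and $h_0$ and all its conjugates have valuation $3$. Suppose that $\psi(h_0)=0$. Proposition~\ref{prop:cusp}\,(i) and Lemma~\ref{lem:galois} show that $4\mid k$ and that $\Cl(-16n)^2$ is trivial. The number $h^*$ of that proposition is the unique unit root of $J(h)=j(E')$, so it is the horizontal isogeny from $E'$. Lemma~\ref{lem:cm}\,(iii) now forces $n\equiv1\pmod4$.

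For such $n$ the discriminants $-16n$ and $-4n$ have the same number of genera \cite[Prop.~3.11, Thm.~3.15]{Cox}. For $n>1$ we have $|\Cl(-16n)|=2|\Cl(-4n)|$ by \cite[Cor.~7.28]{Cox}, so $\Cl(-16n)^2$ is nontrivial. Hence $n=1$, $j(E)=66^3$ and $h_0=8$.

For $4\mid k$, Proposition~\ref{prop:cusp}\,(ii) and \eqref{eq:u} decide whether $\psi(8)=0$. For $N=1$ this is equivalent to $(a_2-(-1)^m2^{k/2-1})\psi(-1)=0$, which is false by \eqref{eq:a2} and Case~4. For $N=2$ it is equivalent to $\psi(-1)=0$, that is, to $w_f=-(-1)^{k/4}$.

For $N=1$ only Case~4 allows a zero with $D<-4$, which proves Main Theorem~\ref{main:1}. For $N=2$ the values $h=1,-1,\frac18,8,-\frac14,-4$ are taken at $\tau=i/\sqrt2$, $(1+i)/2$, $i$, $i/2$, $\rho$, $(1+\rho)/2$, respectively. This gives the table in Main Theorem~\ref{main:24}\,(i).
\end{proof}

\subsection{Central values}
We use one direction of Waldspurger's theorem \cite{Wa}. Let $\pi$ be a cuspidal automorphic representation of $\operatorname{GL}_2(\mathbb A_\Q)$ with trivial central character, let $K$ be a quadratic field embedded in $M_2(\Q)$, and let $\chi$ be a character of $K^\times\mathbb A_\Q^\times\backslash\mathbb A_K^\times$. If the integral of $\varphi\chi$ over this quotient is nonzero for some $\varphi\in\pi$, then $L(\frac12,\pi\times\chi)\neq0$.

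\begin{proof}[Proof of Main Theorem~\ref{main:L}]
View $f$ as a function on lattices, homogeneous of degree $-k$. For $\chi\in X_k(K)$ the number $\chi(\mathfrak a)N(\mathfrak a)^{k/2}f(\mathfrak a)$ depends only on the class of the fractional ideal $\mathfrak a$. By Main Theorem~\ref{main:1} it is nonzero for some class. For $K=\Q(i)$ and $K=\Q(\rho)$ this is part (i), and for all other fields it is part (ii).

The set $X_k(K)$ is a coset of the group of class group characters. By Fourier inversion there is thus a $\chi\in X_k(K)$ with
\[
\sum_{[\mathfrak a]}\chi(\mathfrak a)N(\mathfrak a)^{k/2}f(\mathfrak a)\neq0.
\]
Up to a nonzero factor, this sum is the toric period of a translate of the automorphic form attached to $f$, taken against $\chi$ or $\chi^{-1}$ according to the normalization. These two characters are conjugate under $\operatorname{Gal}(K/\Q)$ and give the same $L$-function. Waldspurger's theorem now yields $L(\frac12,f\times\chi)\neq0$.
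\end{proof}

\end{document}
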